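\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tc}{\widetilde{c}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tl}{\widetilde{\ell}}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\eps}{\varepsilon}

\title{Parallelism and uniqueness in Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the initial concentrations determine the solution of Smoluchowski's coagulation equation, the mass-action model in which clusters of sizes $i$ and $j$ merge with rate constant $K(i,j)$.
Ball and Carr (\emph{J.~Stat.~Phys.}, 1990) showed that if the initial mass is finite, then a solution exists when $K=O(i+j)$ and is unique when $K=O(\sqrt{ij})$.
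This left open whether finite mass gives uniqueness throughout the range in which it gives existence.
For general kernels that are $O(\max(i,j)^{\beta}\min(i,j)^{1-\beta})$, where $\frac12\le\beta\le1$, the best uniqueness theorem we know of is due to Norris and asks for a finite moment of order $2\beta$.
We show that a finite moment of order $\max(1,3\beta/2)$ suffices.
We then show that this order is exact: for each $\beta>2/3$ there are a kernel and an initial condition, with all moments of order less than $3\beta/2$ finite, that have uncountably many mass-conserving solutions.
Thus finite mass guarantees uniqueness if and only if $\beta\le 2/3$.
For $K=O(i+j)$ the answer to the question is negative, and the critical moment has order $3/2$.
The proofs adapt ideas from Chen and Doty's analysis of hierarchical self-assembly: we follow one cluster through the mass-action background and amortize its growth by conservation of mass.
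\end{abstract}

\section{Introduction}
\label{sec-intro}

Coagulation is the simplest form of hierarchical growth.
Particles in a well-mixed medium meet and stick, the resulting clusters meet and stick in turn, and nothing breaks apart.
Smoluchowski's equation~\cite{Smo16} is the law of mass action for this process, and it is a standard model of colloids, aerosols and polymers.
It has one unknown concentration for each cluster size, and its only parameter is the \emph{kernel} $K(i,j)$, the rate constant for merging sizes $i$ and $j$.
There are infinitely many species and the rate constants are usually unbounded, so it is not clear in advance that the equation makes a definite prediction.

Existence of solutions is well understood for kernels of at most linear growth.
Following work of White~\cite{White80}, Ball and Carr~\cite{BC90} proved that if $K(i,j)=O(i+j)$, then every initial condition of finite mass has a global solution that conserves mass.
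Faster growth can cause \emph{gelation}, in which mass escapes to infinite size in finite time~\cite{EMP02}.
See~\cite{Aldous99,BLL19} for surveys.

Uniqueness is known under stronger hypotheses.
For $\frac12\le\beta\le1$, say that $K$ has \emph{type $\beta$} if
\[
K(i,j)=O\bigl(\max(i,j)^{\beta}\min(i,j)^{1-\beta}\bigr).
\]
These classes increase with $\beta$, from the kernels that are $O(\sqrt{ij})$ to those that are $O(i+j)$.
Ball and Carr proved that finite mass implies uniqueness for type $\frac12$.
Norris's theorem~\cite{Norris99} covers type $\beta$ when the initial moment of order $2\beta$ is finite.
Fournier and Lauren\c{c}ot~\cite{FL06} need no such extra moment, but they assume bounds on the derivatives of $K$.
In the other direction, Norris~\cite{Norris99} gave an example of non-uniqueness, with rate constants that grow much faster than the cluster sizes.
To our knowledge it has remained open whether finite mass implies uniqueness for every kernel that is $O(i+j)$, or even for every kernel of some type $\beta>\frac12$.

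Informally, the exponent $2\beta$ has the following source.
A cluster of size $n$ can absorb about $n^\beta$ small clusters per unit time.
If the concentrations of small clusters are wrong by $\delta$, then a union bound says that its history is wrong with probability at most about $n^\beta\delta$.
A wrong history can change by $n^\beta$ the rate at which it removes small clusters.
The error therefore returns to the small clusters multiplied by $n^{2\beta}$.

Our tools come from a different problem about mass-action aggregation.
Chen and Doty~\cite{CD17} asked how fast tiles can build a shape when large assemblies are allowed to attach to each other.
They single out one tile, the \emph{timekeeper}, and let it grow as a Markov process whose rates are read from the surrounding solution.
Their lower bound rests on the observation that a partner of size $j$ advances the timekeeper by at most $j$, while conservation of mass bounds the sum over all partners of size times concentration.
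Their upper bound uses \emph{binding parallelism}, the ability of a large assembly to react at many sites at once.
They take the mass-action trajectory as given and do not consider its uniqueness.

This paper has three results.
The first is that the solution is unique when the moment of order $\max(1,3\beta/2)$ is finite.
The second is a stability estimate, from which the first follows.
The third is that no moment of lower order is enough when $\beta>2/3$.

Section~\ref{sec-timekeeper} defines a timekeeper for Smoluchowski's equation.
It differs from that of~\cite{CD17} in being discarded when it meets a larger cluster.
With this change, the conservation of mass argument shows that a timekeeper of initial size $m$ keeps a size of order $m$ for any bounded time.

Section~\ref{sec-unique} proves the stability estimate, Theorem~\ref{thm-stable}, and our main uniqueness result, Theorem~\ref{thm-unique}.
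We run the same timekeeper in two solutions and compare the results in Hellinger distance.
The union bound above turns out to be wasteful: $n^\beta$ random encounters can detect a change in concentration only if it has size about $n^{-\beta/2}$ or more.
This replaces $n^\beta\cdot n^\beta$ by $n^{\beta/2}\cdot n^\beta$.

Section~\ref{sec-many} proves the matching negative result, Theorem~\ref{thm-many}.
There, large clusters use binding parallelism to measure a concentration with nearly this precision, and the outcome decides whether they deplete the species measured by the next smaller family of clusters.
An infinite chain of such measurements carries information down from infinite size in finite time, although no mass is lost.

Section~\ref{sec-unique} depends on Section~\ref{sec-timekeeper}.
Section~\ref{sec-many} needs only Section~\ref{sec-model}, apart from brief appeals to Lemma~\ref{lem-mass}, Corollary~\ref{cor-moments} and Theorem~\ref{thm-unique} at its end.

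\section{Informal description of the coagulation model}
\label{sec-model}

Here we fix notation.
Appendix~\ref{sec-formal} has the formal definition of a solution and the standard facts that we use.

A \emph{cluster} is described by its \emph{size}, a positive integer.
A \emph{kernel} is a symmetric function $K(i,j)\ge0$ of two sizes.
The concentration $c_n(t)\ge0$ of clusters of size $n$ obeys
\begin{equation}\label{eq-smol}
\frac{dc_n}{dt}=\frac12\sum_{i+j=n}K(i,j)\,c_ic_j-\ell_nc_n,
\qquad\text{where}\quad
\ell_n=\sum_{j\ge1}K(n,j)\,c_j .
\end{equation}
The first term counts the merges that create size $n$, and $\ell_n$ is the rate at which one cluster of size $n$ reacts.
The \emph{moment of order $p$} of a sequence $c$ is $M_p(c)=\sum_n n^pc_n$, and the \emph{mass} is $M_1(c)$.
No bound on any moment is included in the definition of a solution, so ``unique'' means unique among all nonnegative solutions.

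A kernel has \emph{type $\beta$}, where $\frac12\le\beta\le1$, if there is a constant $A$ such that
\[
K(i,j)\le A\,i^{\beta}j^{1-\beta}\qquad\text{for all } j\le i.
\]
For example, a kernel that is $O(i^{\mu}j^{\nu}+i^{\nu}j^{\mu})$, with $0\le\mu\le\nu$ and $\mu+\nu\le1$, has type $\max(\nu,\frac12)$.

\section{Timekeeper clusters}
\label{sec-timekeeper}

In this section we fix a solution $c$ and describe the growth of a single cluster placed in it.

\subsection{Issues with defining a timekeeper}

The timekeeper of~\cite{CD17} follows one tile through every reaction.
The corresponding process for Smoluchowski's equation was studied by Deaconu, Fournier and Tanr\'e~\cite{DFT02}.
It is inconvenient for us because a small cluster may be swallowed by a huge one, so the higher moments of its size depend on the tail of the whole solution.

The tracer particle of Hammond and Rezakhanlou~\cite{HR07} survives a merge with probability proportional to its size.
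We use a deterministic version of this rule.
The product of a merge inherits the identity of the \emph{larger} reactant, with ties broken by a fair coin, and the other identity is discarded.
A timekeeper can then at most double in one step.
Larger clusters affect it only through a single number, the rate at which it is discarded.

\subsection{Formal definition of the timekeeper}

Let $\theta(i,j)$ be $1$ if $j<i$, be $\frac12$ if $j=i$, and be $0$ if $j>i$.
Thus $\theta(i,j)+\theta(j,i)=1$.
Define the \emph{growth rates} $r_{ij}$ and the \emph{discard rates} $\kappa_i$ by
\[
r_{ij}(t)=\theta(i,j)K(i,j)\,c_j(t),
\qquad
\kappa_i(t)=\sum_{j\ge i}\theta(j,i)K(i,j)\,c_j(t),
\]
so that
\begin{equation}\label{eq-split}
\ell_i=\kappa_i+\sum_{j\le i}r_{ij}.
\end{equation}
A timekeeper of size $i$ jumps to size $i+j$ at rate $r_{ij}(t)$ and is discarded at rate $\kappa_i(t)$.
We need only its distribution.
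For each initial size $m$, define $P^m_n(t)$ by
\begin{equation}\label{eq-forward}
\frac{dP^m_n}{dt}=\sum_{i+j=n}r_{ij}P^m_i-\ell_nP^m_n,
\end{equation}
with $P^m_m(0)=1$ and $P^m_n(0)=0$ for $n\ne m$.
This system is linear and triangular.
It has a unique solution, which is nonnegative and vanishes for $n<m$.

\begin{lemma}\label{lem-mixture}
For all $n$ and $t$, $c_n(t)=\sum_m c_m(0)P^m_n(t)$.
\end{lemma}

\begin{proof}
Since $K$ is symmetric and $\theta(i,j)+\theta(j,i)=1$, the first term on the right of~\eqref{eq-smol} equals $\sum_{i+j=n}r_{ij}c_i$.
Hence $c$ satisfies the linear system~\eqref{eq-forward}.
So does the right side of the claimed identity, which is a finite sum for each $n$.
The two have the same initial values.
\end{proof}

\subsection{Growth bound from conservation of mass}

The following lemma is classical (see~\cite{BC90}), and we include a proof for completeness.

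\begin{lemma}[{\bf Conservation of mass}]\label{lem-mass}
Suppose that $K(i,j)\le A(i+j)$ and $\rho=M_1(c(0))<\infty$.
Then $M_1(c(t))=\rho$ for all $t$.
\end{lemma}

\begin{proof}
Multiplying~\eqref{eq-smol} by $n$ and summing gives
\[
\sum_{n\le N}nc_n(t)=\sum_{n\le N}nc_n(0)-\int_0^tJ_N\,ds,
\qquad
J_N=\sum_{i\le N<i+j}iK(i,j)c_ic_j\ge0 .
\]
Hence $M_1(c(t))\le\rho$, and $\int_0^tJ_N\,ds$ tends to $\rho-M_1(c(t))$ as $N\to\infty$.
Let $H_R=\sum_{N\le R}1/N$.
Since $H_R\to\infty$, the following averages have the same limit, and they satisfy
\[
\frac1{H_R}\sum_{N\le R}\frac1N\int_0^tJ_N\,ds
\le\int_0^t\sum_{i,j}iK(i,j)c_ic_j\min\Bigl(\frac{j}{iH_R},1\Bigr)ds .
\]
Each summand on the right tends to $0$ and is at most $\min(i,j)K(i,j)c_ic_j\le2A\,ij\,c_ic_j$.
The integral of the sum of these bounds is at most $2A\rho^2t$, so the limit is $0$ by dominated convergence.
\end{proof}

Next is our form of the amortized bound of Chen and Doty.
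A partner of size $j$ contributes $j$ units of growth, so the total speed of the timekeeper is governed by the sum of size times concentration over its partners.

\begin{lemma}\label{lem-growth}
Suppose that
\begin{equation}\label{eq-speed}
\sum_{j\le i}jK(i,j)\,c_j(t)\le\Lambda i\qquad\text{for all $i$ and all $t\in[0,T]$.}
\end{equation}
Then for all $m$, all $q\in[0,2]$ and all $t\in[0,T]$,
\[
\sum_n n^qP^m_n(t)\le e^{3\Lambda t}m^q .
\]
\end{lemma}

\begin{proof}
Let $S_N=\sum_{n\le N}n^qP^m_n$.
For $j\le i$ we have $(1+j/i)^q\le1+3j/i$.
By~\eqref{eq-split} and~\eqref{eq-forward}, for almost every $t$,
\[
\frac{dS_N}{dt}
\le\sum_{i\le N}P^m_i\sum_{j\le i}r_{ij}\bigl((i+j)^q-i^q\bigr)
\le3\sum_{i\le N}i^qP^m_i\sum_{j\le i}\frac ji\,r_{ij}
\le3\Lambda S_N .
\]
Since $S_N(0)\le m^q$, we get $S_N(t)\le e^{3\Lambda t}m^q$.
Let $N\to\infty$.
\end{proof}

\begin{corollary}\label{cor-moments}
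Suppose that $K(i,j)\le A(i+j)$ and $\rho=M_1(c(0))<\infty$.
Then $M_q(c(t))\le e^{6A\rho t}M_q(c(0))$ for all $q\in[0,2]$ and all $t$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-mass}, condition~\eqref{eq-speed} holds with $\Lambda=2A\rho$.
Combine Lemmas~\ref{lem-mixture} and~\ref{lem-growth}.
\end{proof}

\section{Uniqueness under a moment of order $3\beta/2$}
\label{sec-unique}

In this section we show that two solutions with a bounded moment of order $3\beta/2$ separate at most exponentially fast.

\subsection{Definition of the distance between solutions}
\label{sec-distance}

Fix $\beta\in(0,1]$, and let $\alpha=\beta/2$ and $\gamma=3\beta/2$.
The proof uses the three identities
\begin{equation}\label{eq-exponents}
\alpha+\beta=\gamma,\qquad 3\alpha=\gamma,\qquad 2\beta-\alpha=\gamma .
\end{equation}
We assume that
\begin{equation}\label{eq-kernel}
K(i,j)\le A\,i^{\beta}j^{\alpha}\qquad\text{for all }j\le i .
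\end{equation}

A cluster feels its smaller partners through many random encounters, and its larger partners through one discard rate.
We use a different distance for each effect.
For nonnegative sequences $c$ and $\tc$, define
\[
h(c,\tc)=\Bigl(\sum_n n^\alpha\bigl(\sqrt{c_n}-\sqrt{\tc_n}\bigr)^2\Bigr)^{1/2},
\qquad
\delta(c,\tc)=\sum_n n^\beta|c_n-\tc_n|,
\qquad
d=\sqrt{h^2+\delta^2}.
\]
All three are metrics on the nonnegative sequences with $M_\beta<\infty$.
The first is a weighted Hellinger distance.
By the Cauchy--Schwarz inequality, nonnegative numbers $a_m,b_m$ satisfy
\begin{equation}\label{eq-subadd}
\Bigl(\sqrt{\textstyle\sum_m a_m}-\sqrt{\textstyle\sum_m b_m}\Bigr)^2\le\sum_m\bigl(\sqrt{a_m}-\sqrt{b_m}\bigr)^2 .
\end{equation}

Let $c$ and $\tc$ be solutions on $[0,T]$ such that
\begin{equation}\label{eq-bound}
M_\gamma(c(t))\le B\quad\text{and}\quad M_\gamma(\tc(t))\le B\qquad\text{for all }t\in[0,T].
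\end{equation}
A tilde marks a quantity defined from $\tc$.
We write $h(t)$, $\delta(t)$ and $d(t)$ for the distances between $c(t)$ and $\tc(t)$.
These functions are measurable, and they are bounded by~\eqref{eq-bound}.
For $j\le i$ we have $jK(i,j)\le A\,i^\beta j^{1-\beta}j^{\gamma}\le A\,i\,j^\gamma$.
Hence both solutions satisfy~\eqref{eq-speed} with $\Lambda=AB$.
With $E=e^{3ABT}$, Lemma~\ref{lem-growth} gives
\begin{equation}\label{eq-size}
\sum_n n^qP^m_n(t)\le Em^q
\quad\text{and}\quad
\sum_n n^q\tP^m_n(t)\le Em^q
\qquad\text{for }q\in[0,2],\ t\in[0,T].
\end{equation}

\subsection{One timekeeper in two solutions}

We begin with an inequality for a single equation.\footnote{The calculations in this subsection are an elementary, weighted version of the standard Hellinger estimates for jump processes; see~\cite[Chapters IV and V]{JS03}.}

\begin{lemma}\label{lem-scalar}
Let $P,\tP\ge0$ be absolutely continuous on $[0,T]$, with
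$P'=\sum_\nu g_\nu-\ell P$ and $\tP'=\sum_\nu\tg_\nu-\tl\tP$ almost everywhere.
Here the sums are finite, and $g_\nu,\tg_\nu,\ell,\tl$ are nonnegative and integrable.
Let $x=\sqrt{P}$ and $y=\sqrt{\tP}$.
Then
\[
(x-y)^2(t)-(x-y)^2(0)\le\int_0^t\Bigl[\sum_\nu\bigl(\sqrt{g_\nu}-\sqrt{\tg_\nu}\bigr)^2-(x-y)(\ell x-\tl y)\Bigr]ds .
\]
\end{lemma}

\begin{proof}
For $\eta>0$ let $x_\eta=\sqrt{P+\eta}$, $y_\eta=\sqrt{\tP+\eta}$ and $z=y_\eta/x_\eta$.
Since $zg+\tg/z\ge2\sqrt{g\tg}$ for all $g,\tg\ge0$,
\[
\frac{d}{dt}(x_\eta-y_\eta)^2=(1-z)P'+\Bigl(1-\frac1z\Bigr)\tP'
\le\sum_\nu\bigl(\sqrt{g_\nu}-\sqrt{\tg_\nu}\bigr)^2-(x_\eta-y_\eta)\Bigl(\ell\frac{P}{x_\eta}-\tl\frac{\tP}{y_\eta}\Bigr).
\]
As $\eta\to0$, $P/x_\eta$ increases to $x$ and $\tP/y_\eta$ increases to $y$.
Integrate and apply dominated convergence.
\end{proof}

The next lemma is the central estimate.
The weight $n^\alpha$ accounts for a factor $m^\alpha$ in its conclusion.
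The remaining factor $m^\beta$ multiplies a \emph{squared} distance, which is the square-root gain described in Section~\ref{sec-intro}.

\begin{lemma}\label{lem-two}
Assume~\eqref{eq-kernel} and~\eqref{eq-bound}, and let $C_1=3AE\,e^{A(2B+1)T}$.
Then for all $m$ and all $t\in[0,T]$,
\[
D_m(t):=\sum_n n^\alpha\Bigl(\sqrt{P^m_n(t)}-\sqrt{\tP^m_n(t)}\Bigr)^2\le C_1m^\gamma\int_0^td(s)^2\,ds .
\]
\end{lemma}

\begin{proof}
Fix $m$.
Write $x_n=\sqrt{P^m_n}$, $y_n=\sqrt{\tP^m_n}$, $u_{ij}=\sqrt{r_{ij}}$ and $\tu_{ij}=\sqrt{\widetilde r_{ij}}$.
Let $D^N=\sum_{n\le N}n^\alpha(x_n-y_n)^2$, so that $D^N(0)=0$.

Apply Lemma~\ref{lem-scalar} to the $n$th equation of~\eqref{eq-forward}, with one term $g_\nu$ for each pair $i+j=n$.
Multiply by $n^\alpha$ and sum over $n\le N$.
The squares coming from the terms $g_\nu$ are nonnegative, so we may enlarge their range from $j\le i$, $i+j\le N$ to $j\le i\le N$.
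Splitting $\ell_i$ and $\tl_i$ by~\eqref{eq-split}, we obtain
\begin{equation}\label{eq-DN}
D^N(t)\le\int_0^t\sum_{i\le N}\Bigl(\sum_{j\le i}U_{ij}+V_i\Bigr)ds,
\end{equation}
where
\begin{align*}
U_{ij}&=(i+j)^\alpha(u_{ij}x_i-\tu_{ij}y_i)^2-i^\alpha(x_i-y_i)(u_{ij}^2x_i-\tu_{ij}^2y_i),\\
V_i&=-i^\alpha(x_i-y_i)(\kappa_ix_i-\tk_iy_i).
\end{align*}

We first bound the terms $U_{ij}$, which come from smaller partners.
All real $u,\tu,x,y$ satisfy
\begin{align*}
(ux-\tu y)^2-(x-y)(u^2x-\tu^2y)&=xy\,(u-\tu)^2,\\
(ux-\tu y)^2&\le2u^2(x-y)^2+2y^2(u-\tu)^2 .
\end{align*}
Since $0\le(i+j)^\alpha-i^\alpha\le i^\alpha j/i$ and $j\le i$, it follows that
\begin{align*}
U_{ij}&=i^\alpha x_iy_i(u_{ij}-\tu_{ij})^2+\bigl((i+j)^\alpha-i^\alpha\bigr)(u_{ij}x_i-\tu_{ij}y_i)^2\\
&\le i^\alpha(x_iy_i+2y_i^2)(u_{ij}-\tu_{ij})^2+2i^\alpha(x_i-y_i)^2\,\frac ji\,r_{ij}.
\end{align*}
By~\eqref{eq-kernel},
\[
\sum_{j\le i}(u_{ij}-\tu_{ij})^2\le\sum_{j\le i}K(i,j)\bigl(\sqrt{c_j}-\sqrt{\tc_j}\bigr)^2\le A\,i^\beta h^2 .
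\]
By~\eqref{eq-speed}, $\sum_{j\le i}(j/i)r_{ij}\le AB$.
Using $\alpha+\beta=\gamma$, we conclude that
\begin{equation}\label{eq-U}
\sum_{j\le i}U_{ij}\le A\,i^\gamma(x_iy_i+2y_i^2)\,h^2+2AB\,i^\alpha(x_i-y_i)^2 .
\end{equation}

We next bound the terms $V_i$, which come from larger partners.
By~\eqref{eq-kernel} and the symmetry of $K$,
\[
|\kappa_i-\tk_i|\le\sum_{j\ge i}K(i,j)|c_j-\tc_j|\le A\,i^\alpha\delta .
\]
Using $\kappa_i\ge0$ and $3\alpha=\gamma$,
\begin{align}
V_i&=-i^\alpha\kappa_i(x_i-y_i)^2-i^\alpha(\kappa_i-\tk_i)\,y_i(x_i-y_i)\nonumber\\
&\le A\,i^{2\alpha}\delta\,y_i|x_i-y_i|
\le A\,i^\alpha(x_i-y_i)^2+A\,i^\gamma y_i^2\,\delta^2 .\label{eq-V}
\end{align}

By~\eqref{eq-size} and the Cauchy--Schwarz inequality, both $\sum_ii^\gamma y_i^2$ and $\sum_ii^\gamma x_iy_i$ are at most $Em^\gamma$.
Substituting~\eqref{eq-U} and~\eqref{eq-V} into~\eqref{eq-DN} therefore gives
\[
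D^N(t)\le A(2B+1)\int_0^tD^N(s)\,ds+3AE\,m^\gamma\int_0^td(s)^2\,ds .
\]
Apply Gronwall's inequality and let $N\to\infty$.
\end{proof}

\subsection{Stability and uniqueness}

It remains to average Lemma~\ref{lem-two} over the initial size of the timekeeper.

\begin{theorem}\label{thm-stable}
Let $\beta\in(0,1]$, and suppose that $K(i,j)\le A\,i^\beta j^{\beta/2}$ for all $j\le i$.
Let $c$ and $\tc$ be solutions on $[0,T]$ whose moments of order $3\beta/2$ are at most $B$ throughout $[0,T]$.
Then
\[
d(c(t),\tc(t))\le C\,d(c(0),\tc(0))\qquad\text{for all }t\in[0,T],
\]
where $C$ depends only on $A$, $B$ and $T$.
\end{theorem}

\begin{proof}
Let $\Phi(t)=\int_0^td(s)^2ds$ and $\hc_n(t)=\sum_mc_m(0)\tP^m_n(t)$.
By Lemma~\ref{lem-mixture}, $\hc$ has the initial weights of $c$ and the timekeepers of $\tc$.
We compare it with each solution at time $t$.

By~\eqref{eq-subadd} and Lemma~\ref{lem-two},
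\[
h(c,\hc)^2\le\sum_mc_m(0)D_m\le C_1B\,\Phi .
\]
For fixed $m$, let $x_n$ and $y_n$ be as in the previous proof.
By the Cauchy--Schwarz inequality, \eqref{eq-exponents} and~\eqref{eq-size},
\[
\sum_nn^\beta|x_n^2-y_n^2|
\le D_m^{1/2}\Bigl(\sum_nn^{2\beta-\alpha}(x_n+y_n)^2\Bigr)^{1/2}
\le(C_1m^\gamma\Phi)^{1/2}(4Em^\gamma)^{1/2}.
\]
Multiplying by $c_m(0)$ and summing gives $\delta(c,\hc)\le2B(C_1E\Phi)^{1/2}$.
Hence $d(c,\hc)^2\le C_2\Phi$, where $C_2=C_1B(1+4BE)$.

For the other comparison, \eqref{eq-subadd} and~\eqref{eq-size} give
\begin{align*}
h(\hc,\tc)^2&\le\sum_m\Bigl(\sqrt{c_m(0)}-\sqrt{\tc_m(0)}\Bigr)^2\sum_nn^\alpha\tP^m_n\le E\,h(0)^2,\\
\delta(\hc,\tc)&\le\sum_m|c_m(0)-\tc_m(0)|\sum_nn^\beta\tP^m_n\le E\,\delta(0).
\end{align*}
Since $E\ge1$, we get $d(\hc,\tc)\le E\,d(0)$.
The triangle inequality now yields
\[
d(t)^2\le2E^2d(0)^2+2C_2\int_0^td(s)^2ds,
\]
and Gronwall's inequality proves the theorem with $C=\sqrt2\,E\,e^{C_2T}$.
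\end{proof}

Theorem~\ref{thm-stable} also applies to some kernels that cause gelation, such as $i\sqrt j+j\sqrt i$, for as long as both solutions obey the moment bound.
For kernels of at most linear growth, that bound follows from the initial condition.
This gives our main result.

\begin{theorem}\label{thm-unique}
Let $K$ have type $\beta\in[\frac12,1]$, and let $p=\max(1,3\beta/2)$.
Then every nonnegative initial condition with a finite moment of order $p$ has exactly one solution on $[0,\infty)$.
\end{theorem}

\begin{proof}
A kernel of type $\beta<2/3$ also has type $2/3$, so we may assume that $\beta\ge2/3$ and $p=3\beta/2$.
Since $K=O(i+j)$ and the mass is finite, a solution exists by the theorem of Ball and Carr stated in Appendix~\ref{sec-formal}.
By Corollary~\ref{cor-moments}, $M_p$ is bounded on bounded time intervals along every solution.
Since $1-\beta\le\beta/2$, the kernel satisfies the hypothesis of Theorem~\ref{thm-stable}.
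Two solutions with the same initial condition are therefore at distance $0$ at all times.
\end{proof}

\section{Many solutions from a single initial condition}
\label{sec-many}

The next theorem shows that the order $3\beta/2$ in Theorem~\ref{thm-unique} cannot be lowered.

\begin{theorem}\label{thm-many}
For each $\beta\in(\frac23,1]$ there are a kernel with $K(i,j)\le\max(i,j)^\beta$ and an initial condition with the following properties.
The initial moment of order $p$ is finite for every $p<3\beta/2$, and in particular the mass is finite.
There are uncountably many solutions on $[0,\infty)$.
Each of them conserves mass, and its moments of order $p<3\beta/2$ are bounded on bounded time intervals.
\end{theorem}

As in Norris's example~\cite{Norris99}, the construction is an infinite chain in which each link suppresses its neighbor, so that either the even links or the odd links can prevail.
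In that example the links consume one another directly, at very high rates.
With a linear bound on the kernel and finite mass, distant links can exert only tiny effects.
Our task is to make each link sensitive enough to respond to them.

\subsection{Warm-up: a single counter}

We first analyze one link.
A \emph{fuel} species starts at concentration $a$ and decays at rate $\Gamma(1+\sigma p(t))$.
Here $\sigma$ is small, and the continuous function $p:[0,\infty)\to[0,1]$ is the \emph{input}.
A \emph{counter} is a large cluster that absorbs fuel with rate constant $w$.
It becomes \emph{full} once it has absorbed $L$ pieces, and the \emph{output} is the probability that it is full.

Because the fuel runs out, a counter absorbs only about $R=wa/\Gamma$ pieces in total.
The input changes this number by about $\sigma R$, while the random fluctuations have size $\sqrt R$.
So a suitable threshold $L$ detects the input when $R\sigma^2$ is large.\footnote{This square-root law for measuring a concentration by counting arrivals is familiar from Berg and Purcell's study of chemoreception~\cite{BP77}.}

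Formally, given $a,w,\Gamma>0$ and $\sigma\in(0,\frac1{10}]$, let $R=wa/\Gamma$ and $L=\lceil R(1-2\sigma/5)\rceil$, and define
\begin{equation}\label{eq-link}
f(t)=a\exp\Bigl(-\Gamma t-\sigma\Gamma\int_0^tp(s)\,ds\Bigr),
\qquad
\mu(t)=w\int_0^tf(s)\,ds,
\qquad
F(p)(t)=\Pr[Y_t\ge L],
\end{equation}
where $Y_t$ is a Poisson random variable with mean $\mu(t)$.

\begin{lemma}\label{lem-link}
Suppose that $R\sigma^2\ge250$.
\begin{enumerate}
\item If $p(t)\le\frac1{10}$ for all $t$, then $F(p)(t)\ge\frac9{10}$ whenever $e^{-\Gamma t}\le\sigma/10$.
\item If $p(t)\ge\frac9{10}$ for all $t\ge\frac1{10\Gamma}$, then $F(p)(t)\le\frac1{10}$ for all $t$.
\item Every output $F(p)$ is Lipschitz with constant $wa$. If a sequence of inputs converges pointwise to an input $p$, then the outputs converge pointwise to $F(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\mu(t)\le R$, so Chebyshev's inequality gives
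\begin{equation}\label{eq-cheb}
\Pr\bigl[|Y_t-\mu(t)|\ge R\sigma/5\bigr]\le\frac{25}{R\sigma^2}\le\frac1{10}.
\end{equation}
Since $Y_t$ is an integer, $Y_t\ge L$ if and only if $Y_t\ge R(1-2\sigma/5)$.

In case 1, $f(s)\ge ae^{-\Gamma(1+\sigma/10)s}$.
Hence at the stated times
\[
\mu(t)\ge R\,\frac{1-e^{-\Gamma t}}{1+\sigma/10}\ge R\Bigl(1-\frac\sigma{10}\Bigr)^2\ge R\Bigl(1-\frac\sigma5\Bigr),
\]
and~\eqref{eq-cheb} applies.

In case 2, the decay rate is always at least $\Gamma$, and it is at least $\Gamma(1+0.9\sigma)$ after time $\frac1{10\Gamma}$.
Hence for all $t$,
\[
\mu(t)\le R\Bigl(1-e^{-0.1}+\frac{e^{-0.1}}{1+0.9\sigma}\Bigr)
\le R\Bigl(1-\frac{0.81\,\sigma}{1.09}\Bigr)\le R\Bigl(1-\frac{3\sigma}5\Bigr),
\]
and~\eqref{eq-cheb} applies again.

For part 3, the derivative of $F(p)$ is $wf(t)\Pr[Y_t=L-1]$, which lies in $[0,wa]$.
The convergence follows by applying dominated convergence to the two integrals in~\eqref{eq-link}.
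\end{proof}

\subsection{An infinite chain of counters}

We use one link for each integer $k\ge10$, with parameters
\[
w_k=2^{k^3},\qquad \Gamma_k=2^{k^2},\qquad a_k=2^{-4k^2},\qquad \sigma_k=2^{3k^2-k^3/2}.
\]
Let $R_k$, $L_k$ and $F_k$ be the corresponding $R$, $L$ and $F$.
Then $\sigma_k\le\frac1{10}$ and $R_k\sigma_k^2=2^{k^2}\ge250$, so Lemma~\ref{lem-link} applies to every link.
The point of these choices is that $\sigma_k=w_k^{-1/2+o(1)}$, while $\Gamma_k$, $1/a_k$ and $w_{k+1}/w_k$ are all $w_k^{o(1)}$.

The output of link $k+1$ will be the input of link $k$.
The chain has no first input, and the next lemma shows that this leaves its outputs undetermined.

\begin{lemma}\label{lem-chain}
For each $v\in[\frac1{10},\frac9{10}]$ there are continuous functions $p_k:[0,\infty)\to[0,1]$, $k\ge10$, such that $p_k=F_k(p_{k+1})$ for all $k\ge10$ and $p_{10}(1)=v$.
\end{lemma}

\begin{proof}
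Let $t_k=2^{-(k-1)^2}/10$, so that $t_{k+1}=\frac1{10\Gamma_k}$.
Call a function \emph{off} if it is at most $\frac1{10}$ everywhere, and \emph{$k$-on} if it is at least $\frac9{10}$ on $[t_k,\infty)$.
For $k\ge10$ we have $\Gamma_kt_k=2^{2k-1}/10\ge k^3$, and so $e^{-\Gamma_kt_k}\le\sigma_k/10$.
By Lemma~\ref{lem-link}, $F_k$ maps off functions to $k$-on functions, and it maps $(k+1)$-on functions to off functions.

For $J>10$ and $\xi\in[0,1]$, let $p^{J,\xi}_J$ be the constant function $\xi$, and let $p^{J,\xi}_k=F_k(p^{J,\xi}_{k+1})$ for $10\le k<J$.
The constant $0$ is off and the constant $1$ is $J$-on.
By induction, one of $p^{J,0}_{10}$ and $p^{J,1}_{10}$ is off and the other is $10$-on.
The value $p^{J,\xi}_{10}(1)$ is continuous in $\xi$ by part 3 of Lemma~\ref{lem-link}, and $t_{10}\le1$.
Hence this value equals $v$ for some $\xi=\xi_J$.

For fixed $k$, the functions $p^{J,\xi_J}_k$ with $J>k$ are bounded and have a common Lipschitz constant.
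By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence of values of $J$ along which they converge locally uniformly for every $k$.
The limits $p_k$ have the required properties, again by part 3 of Lemma~\ref{lem-link}.
\end{proof}

\subsection{Construction of the kernel}

We now realize the chain by coagulation alone.
A cluster has no state other than its size, so we record its role in the power of $2$ that divides its size.
The decay of the fuel is caused by \emph{sinks}, which absorb fuel and remain sinks.

\begin{proof}[Proof of Theorem~\ref{thm-many}]
For $k\ge10$, define
\[
s_k=2^{2k^2},\qquad
\eps_k=2^{4(k-1)^2-(k-1)^3/2},\qquad
b_k=\eps_k/w_k .
\]
Then $\eps_k\le1$ and $\eps_{k+1}=\sigma_k\Gamma_k$.
Let $N_k$ be the least integer that is at least $w_k^{1/\beta}$ and is congruent to $2^k$ modulo $2^{k+1}$.
Thus $w_k^{1/\beta}\le N_k\le2w_k^{1/\beta}$.

\emph{The species.}
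We distinguish the following classes of sizes.
\begin{itemize}
\item The \emph{sinks} are the odd sizes.
\item The \emph{$k$-fuel} is the single size $s_k$.
\item The \emph{$k$-counters} are the sizes $n\ge N_k$ with $n\equiv2^k\pmod{2^{k+1}}$. Such a counter is \emph{full} if $n\ge N_k+L_ks_k$.
\end{itemize}
These classes are disjoint.
Indeed, the exact power of $2$ dividing a size separates the sinks and the different counters from each other.
A fuel size $2^j$ could only be a $j$-counter, but $2^j<N_j$.
Adding any fuel size to a sink gives a sink.
Adding $s_k$ to a $k$-counter or to a $(k+1)$-counter gives a counter of the same class, because $2^{k+2}$ divides $s_k$.

\emph{The kernel.}
For $k\ge10$, let
\[
K(s_k,n)=K(n,s_k)=
\begin{cases}
\Gamma_k-\eps_k&\text{if $n$ is a sink,}\\
w_k&\text{if $n$ is a $k$-counter,}\\
w_{k+1}&\text{if $n$ is a full $(k+1)$-counter,}
\end{cases}
\]
and let $K$ vanish on all other pairs.
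We have $0\le\Gamma_k-\eps_k\le s_k^{2/3}\le s_k^\beta$, and $w_k\le n^\beta$ for every $k$-counter $n$.
Hence $K(i,j)\le\max(i,j)^\beta$.
Every reaction has exactly one fuel reactant, and its product is in the class of the other reactant.

\emph{The initial condition.}
Let $c_1(0)=1$, let $c_{s_k}(0)=a_k$ and $c_{N_k}(0)=b_k$ for $k\ge10$, and let all other concentrations be $0$.
For $0\le p<3\beta/2$,
\[
a_ks_k^p\le2^{-k^2}
\qquad\text{and}\qquad
\log_2\bigl(b_kN_k^p\bigr)=\Bigl(\frac p\beta-\frac32\Bigr)k^3+O(k^2).
\]
Both sequences $a_ks_k^p$ and $b_kN_k^p$ are therefore summable, so $M_p(c(0))<\infty$.

\emph{The solutions.}
Fix $v\in[\frac1{10},\frac9{10}]$ and take the functions $p_k$ from Lemma~\ref{lem-chain}.
Let $f_k$ and $\mu_k$ be the functions in~\eqref{eq-link} for link $k$ with input $p_{k+1}$, and set $c_{s_k}=f_k$.

Consider the Markov chain on non-fuel sizes that jumps from $n$ to $n+s_k$ at rate $K(s_k,n)f_k(t)$.
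It stays in its initial class.
Its total jump rate is bounded on each class: by $\sum_k\Gamma_ka_k<\infty$ on the sinks, and by $w_k\sum_ja_j<\infty$ on the $k$-counters.
So it does not explode.
For a sink $n$, let $c_n(t)$ be the probability that the chain started at $1$ is at $n$ at time $t$.
For a $k$-counter $n$, let $c_n(t)$ be $b_k$ times the probability that the chain started at $N_k$ is at $n$ at time $t$.
For sizes in no class, let $c_n=0$.

For every non-fuel size $n$, the rate $\ell_n$ is bounded, and the forward equation of the chain is exactly~\eqref{eq-smol}.
(The factor $\frac12$ cancels because each reacting pair occurs in two orders.)
It remains to check~\eqref{eq-smol} for the fuel.

At all times, the sinks have total concentration $1$ and the $k$-counters have total concentration $b_k$.
Until it is full, a $k$-counter absorbs only $k$-fuel, at rate $w_kf_k(t)$.
It becomes full at its $L_k$th jump and stays full afterward.
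So the chain started at $N_k$ is full at time $t$ with the probability that a Poisson variable of mean $\mu_k(t)$ is at least $L_k$.
This probability is $F_k(p_{k+1})(t)=p_k(t)$.
Hence the full $k$-counters have total concentration $b_kp_k(t)$, and
\[
\ell_{s_k}=(\Gamma_k-\eps_k)+w_kb_k+w_{k+1}b_{k+1}\,p_{k+1}
=\Gamma_k+\eps_{k+1}p_{k+1}
=\Gamma_k(1+\sigma_kp_{k+1}).
\]
By~\eqref{eq-link}, $f_k'=-\ell_{s_k}f_k$.
No reaction produces fuel, so this is~\eqref{eq-smol} for $n=s_k$.

Thus $c$ is a solution.
Its full $10$-counters have total concentration $b_{10}v$ at time $1$, so different values of $v$ give different solutions.
Finally, $K(i,j)\le i+j$, and the initial mass is finite because $3\beta/2>1$.
Lemma~\ref{lem-mass} and Corollary~\ref{cor-moments} give conservation of mass and the moment bounds for every solution.
\end{proof}

Theorems~\ref{thm-unique} and~\ref{thm-many} together answer the question from Section~\ref{sec-intro}.

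\begin{corollary}\label{cor-threshold}
Let $\beta\in[\frac12,1]$ and $p\ge1$.
The solution is unique for every kernel of type $\beta$ and every initial condition with $M_p<\infty$ if and only if $p\ge3\beta/2$.
In particular, finite mass guarantees uniqueness for all kernels of type $\beta$ if and only if $\beta\le2/3$.
\end{corollary}

\section{Open Questions}
\label{sec-open}

Corollary~\ref{cor-threshold} concerns discrete sizes, pure coagulation and the worst kernel of a given growth.
Each of these restrictions suggests a question.

\begin{enumerate}
\item The kernel of Theorem~\ref{thm-many} vanishes on most pairs and depends on the arithmetic of the sizes.
Some irregularity is unavoidable in view of~\cite{FL06}.
Can uniqueness fail, with finite mass, for a kernel that is bounded above and below by constant multiples of $i+j$?
Can it fail for a kernel that is $O(i+j)$ and nondecreasing in each variable?

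\item Discrete solutions are special measure-valued solutions, so Theorem~\ref{thm-many} also applies in the setting of~\cite{Norris99}.
We have proved Theorem~\ref{thm-unique} only for integer sizes.
Does it hold for real sizes, and under what condition on the very small clusters?

\item What is the critical moment when clusters can also fragment?
The Becker--D\"oring equations~\cite{BCP86}, in which clusters gain or lose one particle at a time, are a natural first case.
They have only one kind of fuel, so our construction does not apply to them directly.

\item When the solution is not unique, does the stochastic coalescent with a large finite number of particles~\cite{Aldous99,Norris99} select one solution, or can its limit be random?
\end{enumerate}

\appendix
\section{Appendix: Formal Definition of Solutions}
\label{sec-formal}

Let $I$ be $[0,T]$ or $[0,\infty)$.
A \emph{solution on $I$} is a sequence of continuous functions $c_n:I\to[0,\infty)$, $n\ge1$, such that for all $n$ and all $t\in I$, the function $\ell_n=\sum_jK(n,j)c_j$ is integrable on $[0,t]$ and
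\[
c_n(t)=c_n(0)+\int_0^t\Bigl(\frac12\sum_{i+j=n}K(i,j)c_ic_j-\ell_nc_n\Bigr)ds .
\]
Each $c_n$ is then absolutely continuous on bounded intervals.
All differential equations in the paper are understood in this integrated sense.

\paragraph{Existence.}
We use one published result on coagulation, and only for the existence half of Theorem~\ref{thm-unique}.
Ball and Carr~\cite{BC90} proved that if $0\le K(i,j)\le A(i+j)$, then every nonnegative initial condition with finite mass has a solution on $[0,\infty)$.

\paragraph{Triangular systems.}
If $g$ and $\ell$ are locally integrable, then $P'=g-\ell P$ has the unique solution
\[
P(t)=P(0)\,e^{-\int_0^t\ell}+\int_0^tg(s)\,e^{-\int_s^t\ell}\,ds .
\]
In~\eqref{eq-forward}, the term $g$ of the $n$th equation involves only indices less than $n$.
Induction on $n$ therefore gives existence, uniqueness and nonnegativity for any nonnegative initial values.

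\paragraph{Gronwall's inequality.}
Let $g$ be bounded and measurable on $[0,T]$, let $G$ be nondecreasing and nonnegative, and let $C\ge0$.
If $g(t)\le G(t)+C\int_0^tg(s)\,ds$ for all $t\in[0,T]$, then $g(t)\le G(t)e^{Ct}$ for all $t\in[0,T]$.

\end{document}
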